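\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{headed}{}{}{}{}{\bfseries}{}{ }{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{headed}
\newtheorem{para}[theorem]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Flags in dichotomial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a dichotomial cell complex the cells are ordered by inclusion of their vertex
sets, and these sets are closed under complementation.
Melikhov proved that such a complex is a sphere, and that its middle skeleton is a
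minor-minimal obstruction to embedding in $S^{2n}$ or to linkless embedding in
$S^{2n+1}$, depending on the parity of the dimension.
We give a short proof.
All the obstructions come from one odd map, and minimality comes from the
connectedness of the set of flags of the sphere.
For graphs, an explicit drawing replaces the theorems of Kuratowski and of
Robertson, Seymour and Thomas.
We also show that the original wording needs correction in three places.
\end{abstract}

\maketitle

\section{Introduction}

\begin{para}[Reading guide]
The theorem is stated in \S\ref{main}, followed by the corrections.
Odd-dimensional complexes are treated in \S\ref{odd}, and even-dimensional ones in
\S\ref{even}.
Besides textbook PL and algebraic topology, the proof uses only the classical results
of \S\ref{tools}.
No result of Melikhov's paper \cite{Me} is assumed.
\end{para}

\begin{para}[Conventions]
We work in the PL category, with compact polyhedra.
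A \emph{cell complex} is a finite regular CW complex whose cells are PL balls.
Cells are closed and nonempty, and a cell complex is identified with its poset of cells.
For any set $P$ of cells, $|P|$ is the order complex of $P$; for a subcomplex this is the
barycentric subdivision, and we sometimes omit the bars.
Cohomology is integral unless stated otherwise.

Embeddings in a sphere are \emph{equivalent} if they are ambient isotopic.
An embedding $g$ is \emph{chiral} if it is not equivalent to $hg$ for any
orientation-reversing homeomorphism $h$ of the sphere.
Two disjoint polyhedra in $S^d$ are \emph{split} if one lies in a $d$-ball missing the
other, and an embedding is \emph{linkless} if any two disjoint subpolyhedra of its image
are split.
A \emph{panel} for a circuit of a graph in $S^3$ is a disk bounded by the circuit whose
interior misses the graph.
An embedding is \emph{panelled} if each circuit has a panel.
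\end{para}

\subsection{Graphs}
By the theorem of Kuratowski and Wagner, the minor-minimal non-planar graphs are $K_5$
and $K_{3,3}$.
Conway and Gordon \cite{CG} and Sachs \cite{Sac} showed that $K_6$ has no linkless
embedding in $S^3$, and Robertson, Seymour and Thomas \cite{RST} proved that the
minor-minimal graphs with this property are the seven graphs of the Petersen family.
Melikhov \cite{Me} found a common source for eight of these nine graphs: they are
$1$-skeleta of dichotomial spheres of dimensions $3$ and $4$.
His Main Theorem shows that middle skeleta of dichotomial spheres behave in the same way
in every dimension.

\subsection{Self-dual complexes}
The simplest dichotomial sphere is the boundary of a simplex.
Non-embeddability of its middle skeleton is due to van Kampen \cite{vK} and Flores
\cite{Fl}.
Gr\"unbaum \cite{Gr} and Schild \cite{Sch} treated joins and self-dual subcomplexes,
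including their minimality; see also \cite{Sa}.
For the linking counterpart see \cite{LS}, \cite{Ta}.
More recently, non-embeddability and chirality were proved for skeleta of other cell
complexes in \cite{KM}, and further intrinsically linked complexes were found in
\cite{Ni}.
We know of no proof of the full theorem other than Melikhov's.

That proof identifies the sphere with a deleted prejoin and passes from there to deleted
joins and deleted products.
In even dimensions it builds several auxiliary complexes and establishes an equivariant
criterion for linkless embeddability.
For graphs it invokes the two forbidden minor theorems above.
None of this is needed here.
We write down an odd map on the sphere itself, and we obtain minimality by walking from
flag to flag.

Several ideas are borrowed.
The odd map is a version of the Flores--Sarkaria deleted join map; see
\cite[Chapter 5]{Mat}.
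Lemma~\ref{cycle} extends a familiar property of the deleted products of $K_5$ and
$K_{3,3}$; for skeleta of simplices compare \cite{GGP}.
Lemma~\ref{onepair} uses the crossing changes of \cite{CG}, \cite{Sac}, and for graphs it
reflects the known fact that proper minors of the Petersen graphs are apex (see
\cite{FM}).
From \cite{Me} we take Corollary~\ref{vanish}(b), the computation of links in
Lemma~\ref{sphere}, the statement of Lemma~\ref{pairs} with the idea of proving it by
Alexander duality, and the map $s$ in \S\ref{conclusion}.
These are proved below.

\subsection{Classical tools}\label{tools}

\begin{theorem}[Borsuk]\label{borsuk}
Let $\Sigma$ be an $m$-sphere with a free PL involution.
Then every continuous odd map $\Sigma\to\R^{m+1}\setminus0$ has odd degree.
\end{theorem}

The usual proof \cite[Proposition 2B.6]{Ha} applies to any such involution.
It follows that \emph{if a continuous odd map $\Phi\colon\Sigma\to\R^m$ has finitely many
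zeros, then the sum of their local degrees, one zero being chosen from each orbit, is
odd.}
Indeed, this sum is $\pm\deg(\Phi,\psi)$, where $\psi$ is an odd function positive at the
chosen zeros.

For a polyhedron $X$ of dimension $\le n$, let $\tilde X$ be $X\times X$ minus the
diagonal, with the involution $t(x,y)=(y,x)$.
An embedding $g\colon X\to\R^{2n+1}$ has the \emph{Gauss map}
$\tilde g\colon\tilde X\to S^{2n}$, which sends $(x,y)$ to the direction of $g(x)-g(y)$.
The \emph{van Kampen obstruction} $\vartheta(X)\in H^{2n}(\tilde X/t)$ is the class of the
cocycle counting double points of a generic map $X\to\R^{2n}$.

\begin{theorem}[van Kampen, Shapiro, Wu; see \cite{We}, \cite{Sk}]\label{weber}
{\rm(a)} If $n\ge3$ and $\vartheta(X)=0$, then $X$ embeds in $\R^{2n}$.

{\rm(b)} If $n\ge2$, embeddings $X\to\R^{2n+1}$ with equivariantly homotopic Gauss maps
are ambient isotopic.
\end{theorem}

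\begin{corollary}\label{vanish}
Let $X$ and $Y$ be polyhedra of dimension $\le n$, where $n\ge2$.

{\rm(a)} If $H^{2n}(\tilde X)=0$, then $\vartheta(X)=0$ and all embeddings of $X$ in
$S^{2n+1}$ are equivalent.

{\rm(b)} If $X,Y\subset\R^{2n+1}$ are disjoint and the Gauss map $X\times Y\to S^{2n}$
induces zero on $H^{2n}$, then $X$ and $Y$ are split.
\end{corollary}

\begin{proof}
(a) In the top dimension the transfer is onto, so $H^{2n}(\tilde X/t)$ vanishes with both
constant and twisted integer coefficients.
These groups contain $\vartheta(X)$ and the only obstruction to an equivariant homotopy
between two Gauss maps.

(b) By Hopf's theorem the map is null-homotopic.
So translating $X$ far from $Y$ does not change the equivariant homotopy class of the
Gauss map of $X\sqcup Y$, and Theorem~\ref{weber}(b) applies.
\end{proof}

A PL map is \emph{cell-like} if all its point-inverses are contractible.

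\begin{theorem}[Smale \cite{Sm}]\label{smale}
A cell-like map of polyhedra is a homotopy equivalence.
Hence so is its restriction over any subpolyhedron.
\end{theorem}

The next result is used only in the last clause of (v) below.

\begin{theorem}[Wu \cite{Wu}, Mason \cite{Ma}]\label{mason}
All panelled embeddings of a planar graph in $S^3$ are equivalent.
\end{theorem}

We add two elementary facts.

\begin{para}[Top-dimensional cycles]\label{top}
Let $C$ be a cell complex of dimension $\le d$, and let $Z\subset|C|$ be a subpolyhedron
or the complement of one.
A $d$-cycle of a subdivision of $C$ has constant coefficient along each $d$-cell of $C$.
So $H_d(Z;\Q/\Z)$ is the group of \emph{cellular} $d$-cycles of $C$ whose support, a union
of closed cells, lies in $Z$.
This group equals $\Hom(H^d(Z),\Q/\Z)$, so a class in $H^d(Z)$ is zero if it vanishes on
these cycles.
By default, cycles will have coefficients in $\Q/\Z$.
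\end{para}

\begin{para}[Forests]\label{forest}
A polyhedron in $S^3$ with collapsible components, such as a forest, is split from any
graph disjoint from it.
Indeed, its regular neighborhood is a disjoint union of balls, which can be joined into
one ball by thin tubes missing the graph.
\end{para}

\section{Main result}\label{main}

\subsection{\textit{h}-Minors}
A cell complex $L$ is an \emph{$h$-minor} of a cell complex $K$ if there are a subcomplex
$K'\subset K$ and an order-preserving map $f\colon K'\to L$ such that the simplicial map
$|f|$ is cell-like.
It is \emph{proper} unless $K'=K$ and $f$ is an isomorphism.
Since $|f|$ is onto, $\dim L\le\dim K$.

If $K$ is a graph, then $|f|$ shrinks finitely many disjoint trees made of half-edges.
Given an embedding of $|K|$ in $S^3$, shrinking these trees turns $S^3$ into a $3$-sphere
again, because their regular neighborhoods are balls.
The resulting embedding of $|L|$ is called the \emph{restriction}.
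Over each circuit $C$ of $L$ lies exactly one circuit of $K'$, and it meets each tree in a
connected or empty set.
So a panel for that circuit descends to a panel for $C$.

\subsection{Dichotomial spheres}
Write $V(\sigma)$ for the vertex set of a cell $\sigma$.
A cell complex $B$ is \emph{dichotomial} if
\begin{itemize}
\item[(D1)] $\sigma\le\tau$ whenever $V(\sigma)\subset V(\tau)$, and
\item[(D2)] for each cell $\sigma$ there is a cell $\bar\sigma$ with the complementary
vertex set.
\end{itemize}
Then $\sigma\mapsto\bar\sigma$ reverses the order, and induces a free simplicial
involution $x\mapsto\bar x$ of $|B|$.
Cells $\sigma$ and $\tau$ are disjoint if and only if $\sigma\le\bar\tau$.
For a set $P$ of cells put $\bar P=\{\bar\sigma:\sigma\in P\}$.
A subcomplex $M$ is \emph{self-dual} if $\bar M=B\setminus M$.

\begin{theorem}[Main Theorem; Melikhov {\cite[2.4]{Me}}]
Let $B$ be a dichotomial complex of dimension $m\in\{2n+1,2n+2\}$, with $n$-skeleton $K$,
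and let $L$ be a proper $h$-minor of $K$.
\begin{itemize}
\item[(i)] $K$ determines $B$.
\item[(ii)] $|B|$ is PL homeomorphic to $S^m$.
\item[(iii)] For $m=2n+1$ and $n\ne2$, $|L|$ embeds in $S^{2n}$ and $|K|$ does not.
\item[(iii$'$)] For $m=5$, $\vartheta(|L|)=0$, while $\vartheta(|K|)$ is nonzero modulo
$2$.
\item[(iv)] For $m=2n+2$, $|L|$ has a linkless embedding in $S^{2n+1}$ and $|K|$ has none.
\item[(v)] For $m=2n+1$, all embeddings of $|K|$ in $S^{2n+1}$ are chiral.
If $n\ne1$, all embeddings of $|L|$ in $S^{2n+1}$ are equivalent.
If $n=1$, all panelled embeddings of $|K|$ have equivalent restrictions to $|L|$.
\item[(vi)] An embedding of $|K|$ in $S^{2n+1}$ is always linkless for $m=2n+1$, and
always contains two disjoint $n$-spheres with odd linking number for $m=2n+2$.
\item[(vii)] A self-dual subcomplex of $B$ does not embed in $S^{m-1}$, and all its
embeddings in $S^m$ are chiral.
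\end{itemize}
\end{theorem}

For $n\ge2$, part (v) is stated in \cite{Me} only for embeddings of $|L|$ induced by
embeddings of $|K|$.
The other three differences are forced.

\begin{remark}
Condition (D1) belongs to the definition used in Melikhov's proof \cite[3.10, 3.11]{Me},
but his statement asks only that $\bar\sigma$ exist and be unique.
That is not enough.
Take the $2$-skeleton of the $4$-simplex and attach a quadrilateral on each set of four
vertices.
Every proper nonempty set of vertices then spans exactly one cell, but the complex is not
a sphere.
\end{remark}

\begin{remark}
In \cite{Me}, part (vii) is printed with $S^m$ and $S^{m+1}$.
This is a misprint, since the subcomplex lies in $|B|\cong S^m$.
The dimensions above are the ones proved in \cite[3.6, 3.16]{Me}.
\end{remark}

\begin{remark}
For $n=1$, part (v) is stated in \cite{Me} for \emph{knotless} embeddings, those in which
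all circuits are unknotted, and \cite[6.1(b)]{Me} asserts that ``linkless and knotless''
is equivalent to ``panelled''.
Kinoshita's $\theta$-curve (see \cite{OT}) is knotless but nontrivial, and it refutes both
assertions.
For (v), take a panelled embedding of $K=K_{3,3}$ and form its vertex sum with Kinoshita's
curve at a vertex $v$.
All circuits remain unknotted.
But a subgraph $K_{2,3}$ in which $v$ has degree $3$ changes from the trivial
$\theta$-curve to Kinoshita's.
\end{remark}

\section{Embeddings}\label{odd}

\subsection{The sphere and its flags}

\begin{lemma}\label{sphere}
$|B|\cong S^m$, and $\dim\sigma+\dim\bar\sigma=m$ for every cell $\sigma$.
\end{lemma}

\begin{proof}
The link of the barycenter of $\sigma$ in $|B|$ is
$|B_{<\sigma}|*|B_{>\sigma}|\cong\partial\sigma*\partial\bar\sigma$, a sphere of dimension
$\dim\sigma+\dim\bar\sigma-1$.
So $|B|$ is a closed manifold.
Fix a vertex $v$.
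Every cell either contains $v$ or lies in $\bar v$, and not both.
Hence derived neighborhoods of the two cones $|B_{\ge v}|$ and $|B_{\le\bar v}|$ cover
$|B|$ and meet along their common boundary.
They are regular neighborhoods of collapsible polyhedra, hence balls \cite[Chapter 3]{RS}.
Thus $|B|$ is a sphere, and the size of the links gives the formula.
\end{proof}

This proves (ii).
A \emph{flag} is a chain of cells of dimensions $0,1,\dots,m$, that is, an $m$-simplex of
$|B|$.
Since $|B|$ is a connected closed manifold,
\begin{itemize}
\item[(F1)] every chain lies in a flag;
\item[(F2)] if $\alpha<\beta$ and $\dim\beta=\dim\alpha+2$, exactly two cells lie strictly
between them;
\item[(F3)] any flag can be turned into any other by replacing one cell at a time.
\end{itemize}

If $n=0$, the complement of an edge is a vertex or an edge.
Then $B$ is the boundary of a triangle or of a tetrahedron, $L$ has fewer points than $K$,
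and (i)--(vi) are evident.
So, except in (vii), we assume $n\ge1$.

Fix $f\colon K'\to L$ as in the definition of a proper $h$-minor.
Properness is used only through the following lemma.

\begin{lemma}\label{lost}
There are disjoint cells $\alpha,\beta$ of $K$ such that either $\alpha\notin K'$, or both
lie in $K'$ and $f(\alpha)$ meets $f(\beta)$.
\end{lemma}

\begin{proof}
If $K'\ne K$, take any $\alpha\in K\setminus K'$ and a vertex $\beta$ of $\bar\alpha$.
Otherwise $f$ is not injective, for a bijective $|f|$ would make $f$ an isomorphism.
Point-inverses of $|f|$ are connected, so $f(\alpha)=f(\alpha')$ for some
$\alpha<\alpha'$.
By (D1), $\alpha'$ has a vertex $\beta$ outside $\alpha$, and $f(\beta)\le f(\alpha)$.
\end{proof}

\subsection{The odd map}
View $S^d$ as the boundary of the cube $[-1,1]^{d+1}$.
Let $M$ be a subcomplex of $B$ with $M\cap\bar M=\varnothing$, and let
$N=B\setminus(M\cup\bar M)$.
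A point of $|B|$ is a convex combination of the barycenters of a chain.
Grouping the terms, we write it as
\[
x=ay+b\bar z+cw,\qquad y,z\in|M|,\quad w\in|N|,\quad a,b,c\ge0,\quad a+b+c=1 .
\]
For $\sigma,\tau\in M$, the cells $\sigma$ and $\bar\tau$ are comparable exactly when
$\sigma$ and $\tau$ are disjoint.
So the pairs $(y,z)$ occurring with $a,b>0$ are exactly the pairs of points lying in
disjoint cells of $M$.
Given $g\colon|M|\to S^d$, define
\[
\Phi_g\colon|B|\to\R^{d+1},\qquad \Phi_g(x)=a\,g(y)-b\,g(z).
\]
This map is continuous and odd.
It vanishes on $|N|$, at the points with $a=b>0$ and $g(y)=g(z)$, and nowhere else.

\begin{proposition}\label{flores}
{\rm(a)} Part {\rm(vii)} holds.

{\rm(b)} If $m=2n+1$, a generic map $|K|\to\R^{2n}$ has an odd number of double points
between disjoint cells.

{\rm(c)} If $m=2n+2$, then for every embedding of $|K|$ in $S^{2n+1}$ the linking numbers
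of $\partial\rho$ with $\partial\bar\rho$, over all pairs $\{\rho,\bar\rho\}$ of
$(n+1)$-cells, have an odd sum.
\end{proposition}

\begin{proof}
(a) If $M$ is self-dual and $g$ is an embedding, then $N=\varnothing$ and $\Phi_g$ has no
zeros.
By Theorem~\ref{borsuk} this is impossible for $d=m-1$.
For $d=m$, the degree of $\Phi_g$ is odd and is an isotopy invariant of $g$.
An orientation-reversing homeomorphism is isotopic to a coordinate reflection $r$, and
$\Phi_{rg}=r\Phi_g$ has the opposite degree.

(b) Take $M=K$, which is self-dual by Lemma~\ref{sphere}, and let $g$ map into a facet of
the cube.
The orbits of zeros of $\Phi_g$ correspond to the double points in question.
Near a zero, $(a,y,z)$ are local coordinates on $|B|$.
One coordinate of $\Phi_g$ is $a-b=2a-1$, and where it vanishes
$\Phi_g=\frac12(g(y)-g(z))$.
By transversality the local degree is $\pm1$.
Now apply the consequence of Theorem~\ref{borsuk}.

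(c) Take $M=K$.
Then $N$ consists of the $(n+1)$-cells, and the zeros of $\Phi_g$ are their barycenters.
On the star of the barycenter of $\rho$, the map $\Phi_g$ is the cone over
\[
\partial\rho*\partial\bar\rho\to\R^{2n+2}\setminus0,\qquad ay+bz\mapsto a\,g(y)-b\,g(z).
\]
Up to sign, the degree of this map is the intersection number of the cones from $0$ over
$g(\partial\rho)$ and $g(\partial\bar\rho)$, which is their linking number.
Conclude as in (b).
\end{proof}

\subsection{Proof of Main Theorem (beginning)}
In this subsection $m=2n+1$.
Let $K\otimes K$ be the subcomplex of $K\times K$ formed by products of disjoint cells.

\begin{lemma}\label{cycle}
The sum of all $2n$-cells of $K\otimes K$ is a cycle modulo $2$.
The support of any nonzero $2n$-cycle in $K\otimes K$ is all of $K\otimes K$.
\end{lemma}

\begin{proof}
Assign to a flag the $2n$-cell $\sigma\times\tau$, where $\sigma<\bar\tau$ are its cells of
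dimensions $n$ and $n+1$.
By (F1), every cell of $K\otimes K$ is a face of one of these.
By (F2), every $(2n-1)$-cell is a face of exactly two.
This proves the first assertion, and shows that the coefficients of a cycle on two adjacent
$2n$-cells agree up to sign.
Replacing one cell of a flag either keeps the assigned $2n$-cell or changes it to an
adjacent one.
So (F3) gives the second assertion.
\end{proof}

\begin{proof}[Assertions on $K$]
Since $B=K\cup\bar K$, the complex $K$ determines the vertex sets of all cells of $B$.
By (D1) it determines $B$.
Proposition~\ref{flores}(a) gives non-embeddability in $S^{2n}$ and chirality.
By Proposition~\ref{flores}(b), $\vartheta(|K|)$ takes the value $1$ on the mod $2$ cycle
$(K\otimes K)/t$.

Let $X,Y$ be disjoint subpolyhedra of $|K|$.
By \ref{top} and Lemma~\ref{cycle}, a nonzero $2n$-cycle in $X\times Y$ would have support
$K\otimes K$.
But $K\otimes K$ is $t$-invariant, whereas $X\times Y$ is disjoint from $Y\times X$.
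So $H^{2n}(X\times Y)=0$.
Under any embedding in $S^{2n+1}$, then, $X$ and $Y$ are split: by
Corollary~\ref{vanish}(b) if $n\ge2$, and by \ref{forest} if $n=1$, as one of them is then
a forest.
\end{proof}

\begin{proof}[Assertions on $L$]
We claim that $H^{2n}(\widetilde{|L|})=0$.
If not, by \ref{top} there is a nonzero $2n$-cycle in $L\times L$ whose support $Z$ consists
of products of disjoint cells.
The preimage of $Z$ under $f\times f$ is a subcomplex of $K\otimes K$, and it carries a
nonzero $2n$-cycle by Theorem~\ref{smale}.
So it is all of $K\otimes K$.
In particular it contains $\alpha\times\beta$, contrary to Lemma~\ref{lost}.

For $n\ge2$, the assertions on $L$ in (iii), (iii$'$) and (v) now follow from
Corollary~\ref{vanish}(a) and Theorem~\ref{weber}(a).

Let $n=1$.
Shrinking only one half of an edge does not change the topological type of a graph, so
$|L|$ is homeomorphic to an ordinary minor of $K$.
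By the claim and Lemma~\ref{cycle}, $|L|\not\cong|K|$.
As $K$ has no isolated vertices, this is a minor of $K-e$ or of $K/e$ for some edge $e=uv$.
By (D1), $K$ is a simple graph and $K-u-v$ lies in the circle $\partial\bar e$.
So $K-e$ lies in the suspension of this circle, and $K/e$, up to parallel edges, lies in
the cone over it.
Hence $|L|$ is planar.
Restrictions of panelled embeddings are panelled, so Theorem~\ref{mason} completes (v).
\end{proof}

\section{Linkless embeddings}\label{even}

Now $m=2n+2$.
By a \emph{pair} we mean a pair $\{\rho,\bar\rho\}$ of complementary $(n+1)$-cells.
Its \emph{spheres} are the disjoint subcomplexes $\partial\rho$ and $\partial\bar\rho$ of
$K$.

\subsection{Pairs of spheres}

\begin{lemma}\label{pairs}
If $P,Q$ are disjoint subcomplexes of $K$ and $H^{2n}(P\times Q)\ne0$, then $P$ and $Q$
are the spheres of a pair.
\end{lemma}

\begin{proof}
Every cell of $P$ lies below every cell of $\bar Q$, so $|P\cup\bar Q|\cong P*Q$.
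Also
\[
H^{2n+1}(P*Q)\cong H^n(P)\otimes H^n(Q)\cong H^{2n}(P\times Q)\ne0 .
\]
By Alexander duality, $|P\cup\bar Q|$ separates the sphere $|B|$.
Its complement deformation retracts to $|R|$, where $R=B\setminus(P\cup\bar Q)$.
Now $|R|$ contains the connected join $|Q\cup\bar P|$.
Take a cell $\rho\in R$ in another component of $|R|$.
It is comparable with no element of $Q\cup\bar P$.
So it contains no vertex of $Q$; and it contains every vertex $u$ of $P$, because
$\rho\not\le\bar u$.
By (D1), $P\subset\rho$ and $Q\subset\bar\rho$.

Since $H^n(P)$ and $H^n(Q)$ are nonzero, both $\rho$ and $\bar\rho$ have dimension at least
$n+1$, hence exactly $n+1$.
A proper subcomplex of an $n$-sphere has $H^n=0$, so $P=\partial\rho$ and
$Q=\partial\bar\rho$.
\end{proof}

\begin{lemma}\label{onepair}
For every pair $\{\rho_0,\bar\rho_0\}$ there is an embedding $g$ of $|K|$ in $S^{2n+1}$
under which the spheres of each other pair have linking number zero.
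If $n=1$, one can arrange that in each other pair one of the two circuits has a panel.
\end{lemma}

\begin{proof}[Proof for $n\ge2$]
Start from a generic embedding.
Call two pairs \emph{adjacent} if they are $\{\rho,\bar\rho\}$ and $\{\rho',\bar\rho'\}$,
where $\rho,\rho'$ are the two cells between an $n$-cell $\sigma$ and an $(n+2)$-cell
$\bar\tau$.
These are the only pairs with $\sigma$ in one sphere and $\tau$ in the other.
Tube $g(\sigma)$ to a small meridian $n$-sphere of $g(\tau)$.
This changes the linking number of the first pair by $+1$ or $-1$, as we please, and
affects no pair other than these two.

By (F1) and (F3), the adjacency graph of pairs is connected.
Go through the other pairs in order of decreasing distance from $\{\rho_0,\bar\rho_0\}$,
making each linking number zero at the expense of a nearer pair.
\end{proof}

\begin{proof}[Proof for $n=1$]
Let $e=uv$ be an edge of $\rho_0$.
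Then $\partial\bar e$ is a $2$-sphere containing the graph $K-u-v$ and the $2$-cell
$\bar\rho_0$.
So $K-e$ lies in the $3$-sphere $\{u,v\}*\partial\bar e$.
Draw $e$ as $\{u,v\}*p$, where $p$ is an interior point of $\bar\rho_0$.

Let $\{\rho,\bar\rho\}$ be another pair, with $u\in\rho$.
If $v\in\rho$, then $\bar\rho$ is a $2$-cell of $\partial\bar e$ that misses $p$, and is a
panel for $\partial\bar\rho$.
If $v\notin\rho$, then $\partial\rho$ consists of two edges at $u$ and a path $J$ in
$\partial\bar e$.
By (D1), no inner vertex of $J$ is adjacent to $u$.
So $u*J$ is a panel for $\partial\rho$.
\end{proof}

\subsection{Proof of Main Theorem (conclusion)}\label{conclusion}

\begin{proof}[Assertions on $K$]
Proposition~\ref{flores}(c) gives (vi), and hence shows that no embedding of $|K|$ is
linkless.
By Lemma~\ref{pairs}, $K$ determines the vertex sets of the $(n+1)$-cells.
All other cells lie in $K\cup\bar K$, so $K$ determines $B$ by (D1).
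It also determines the parity of $m$, since for $m=2n+1$ we saw that $K$ contains no two
disjoint $n$-spheres.
This completes (i).
\end{proof}

\begin{proof}[Assertion on $L$]
Take $\alpha,\beta$ from Lemma~\ref{lost}.
By (F1) there is an $(n+1)$-cell $\rho_0$ with $\alpha<\rho_0<\bar\beta$.
Then $\alpha\in\partial\rho_0$ and $\beta\in\partial\bar\rho_0$, so these two spheres are
not the preimages of disjoint subcomplexes of $L$.
Hence Lemma~\ref{pairs} gives:
\begin{itemize}
\item[($*$)] if $P,Q$ are disjoint subcomplexes of $L$, then either
$H^{2n}(f^{-1}P\times f^{-1}Q)=0$, or $f^{-1}P$ and $f^{-1}Q$ are the spheres of a pair
other than $\{\rho_0,\bar\rho_0\}$.
\end{itemize}
Let $g$ be the embedding of Lemma~\ref{onepair}, and let $X,Y$ be any disjoint subpolyhedra
of $|L|$.

\emph{The case $n\ge2$.}
Regard $g$ as an embedding in $\R^{2n+1}$.
The preimage of each cell $\lambda$ of $L$ is contractible by Theorem~\ref{smale}.
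So by induction over the cells there is a map $s\colon|L|\to|K'|$ taking each $\lambda$
into its preimage.
Then $gs$ sends disjoint cells to disjoint sets.
Perturb it to an embedding $j$ by general position, keeping disjoint cells disjoint
throughout.

Let $P,Q$ be the largest subcomplexes of $L$ contained in $X,Y$.
On $P\times Q$ the Gauss map $\tilde\jmath$ is homotopic to the composition
\[
P\times Q\xrightarrow{\ s\times s\ }f^{-1}P\times f^{-1}Q\xrightarrow{\ \tilde g\ }S^{2n}.
\]
The second map induces zero on $H^{2n}$, by ($*$) and the choice of $g$.
By \ref{top}, every $2n$-cycle of $X\times Y$ lies in $P\times Q$, so $\tilde\jmath$ on
$X\times Y$ also induces zero on $H^{2n}$.
By Corollary~\ref{vanish}(b), $j(X)$ and $j(Y)$ are split.
Thus $j$ is linkless.

\emph{The case $n=1$.}
Embed $|L|$ by the restriction of $g$.
If $X$ or $Y$ is a forest, they are split by \ref{forest}.
Otherwise take any circuits $P\subset X$ and $Q\subset Y$.
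By Theorem~\ref{smale} and ($*$), their preimages are the spheres of a pair other than
$\{\rho_0,\bar\rho_0\}$.
In particular each of $P,Q$ determines the other, so they are the only circuits in $X$ and
$Y$.
One of the preimages, say that of $P$, has a panel, which descends to a panel $D$ for $P$.
Then $X\cup D$ misses $Y$ and has collapsible components, so $X$ and $Y$ are split by
\ref{forest}.
This completes (iv), and the proof of the Main Theorem.
\end{proof}

\end{document}
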